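\documentclass[reqno]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{On the diameter of totally unimodular polytopes without an $R_{12}$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
By Seymour's theorem, every totally unimodular matrix is assembled by $1$-, $2$- and $3$-sums from network matrices, their transposes and one sporadic block. Linear diameter bounds are known for polytopes of the first two kinds, but the published bound for a single $2$-sum is quadratic in the diameters of the summands. We show that the diameter stays linear under any number of $1$- and $2$-sums of Seymour's blocks: a $d$-polytope with $f$ facets whose totally unimodular matrix has no $R_{12}$ minor has diameter at most $15(f-d)$. This is optimal up to the constant. The case of $3$-sums remains open.
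\end{abstract}

\section{Introduction.}

The \emph{diameter} $\diam(P)$ of a polytope $P$ is the largest number of edges needed to join two of its vertices. Hirsch conjectured that it is at most $f-d$ if $P$ has dimension $d$ and $f$ facets. This fails for unbounded polyhedra \cite{KW} and for polytopes \cite{Santos}, and a disproof of even the polynomial version has recently been reported by OpenAI (see \cite{CW}). So one would like to know which constraint matrices force a small diameter.

Totally unimodular matrices are the first candidates. Dyer and Frieze \cite{DF} proved a polynomial bound for them, which was lowered to $O(d^{3.5}\log d)$ in \cite{BDEHN} and to $O(d^3\log d)$ in \cite{DH}. Much more is known for networks. Transportation polytopes have linear diameter \cite{BHS}, and all network flow polytopes satisfy the Hirsch bound \cite{BDF}. On the dual side, the Hirsch bound holds for complete bipartite graphs \cite{Balinski} and for complete networks \cite{AC}. Adler and Cosares \cite{AC} also reach a shortest path tree in at most $f-d$ dual pivots, which gives diameter at most $2(f-d)$ for every dual network flow polytope. These results suggest the following weak form of the Hirsch conjecture.

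\begin{conjecture}[Linear bound]\label{conj}
There is a constant $C$ such that every $d$-polytope with $f$ facets and a totally unimodular constraint matrix has diameter at most $C(f-d)$.
\end{conjecture}

Seymour's decomposition theorem \cite{Seymour} offers a route from networks to the general case, since it builds every regular matroid from graphic matroids, cographic matroids and the matroid $R_{10}$ by $1$-, $2$- and $3$-sums. Borgwardt, Grewe and Lee started on this route. They bounded the diameters of parallel and series connections \cite{BGL1}, and showed that the diameter of a $2$-sum is at most quadratic in the diameters of its summands \cite{BGL2}. However, a decomposition may contain linearly many nested $2$-sums. Even the loss of a constant factor in each of them would lead to an exponential bound.

In this paper we settle the case of $1$- and $2$-sums. The regular matroids that can be built without $3$-sums are exactly those with no minor isomorphic to the twelve-element matroid $R_{12}$. For these we prove Conjecture \ref{conj} with $C=15$. Cubes show that only the constant can be improved. Since a totally unimodular polytope has at most $d(d+1)$ facets \cite{Schrijver}, our bound is below the general bounds above by more than a factor of order $d$, whatever the number of facets. We do not prove the full conjecture: our argument covers neither $3$-sums nor unbounded polyhedra.

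Our starting point is the proof by Borgwardt, Finhold and Hemmecke \cite{BFH} of a linear bound on the circuit diameter of dual transportation polyhedra. They grow a rooted subtree on which the current point agrees with the target, they shift the far side of a cut, and they use the feasibility of the target to limit which inequality can end the step. The last of these ideas needs very little information about the inequalities. We therefore let an opponent choose them during the walk, subject only to their validity for the target. The length of the resulting game turns out to be additive under $2$-sums, and it is linear for Seymour's blocks. Our three strategies adapt known ideas: the rooted growth of \cite{BFH} (compare also \cite{AC}), the insertion order of \cite{BDF}, and the parametric rule of Gass and Saaty \cite{GS}.

\section{The stopping game}

Let $N$ be a finite family of nonzero linear functions $a_e$ on a real vector space $X$, spanning the dual space. We identify $N$ with its index set and with its matroid; see \cite{Oxley} for matroid terminology. Fix an element $p\in N$ and put $t=a_p$. A \emph{board} consists of a polyhedron
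\[
K=\{\,z\in X:\ l_e\le a_e(z)\le u_e\ \text{ for all } e\in N\setminus\{p\}\,\},
\]
where the bounds may be infinite and $t$ is not constant on $K$, and of a level $\tau$ such that $K_\tau=K\cap\{t=\tau\}$ is nonempty and bounded. We call $\tau$ \emph{extreme} if it is an endpoint of the interval $t(K)$, and \emph{inner} otherwise. For a vertex $y$ of $K_\tau$, let $B_y$ consist of the elements $e\neq p$ that attain a bound at $y$, together with $p$ if $\tau$ is inner. We require that $B_y$ be a basis for every such $y$.

Replacing $(t,\tau)$ by $(-t,-\tau)$ gives the \emph{mirrored} board. A board is \emph{playable} if $\tau$ is not the minimum of $t$ on $K$.

\begin{definition}
Fix a playable board and a vertex $y$ of $K_\tau$, the \emph{target}. An element $e$ is \emph{on target} at $z$ if $a_e(z)=a_e(y)$. A \emph{position} consists of a point $z\in K$ with $t(z)\le\tau$, a basis $B\subseteq N$ of \emph{stopped} elements, and signs $\sigma_e=\pm1$ for $e\in B$, such that
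\begin{itemize}
\item[(P1)] $\sigma_e\,(a_e(y)-a_e(z))\ge0$ for all $e\in B$,
\item[(P2)] $B$ and $B_y$ contain the same elements that are on target, and
\item[(P3)] $p$ is stopped only if it is on target, and then $\sigma_p=-1$.
\end{itemize}
In a \emph{move}, the player \emph{releases} some $e\in B$. The point travels along the ray on which $\sigma_ea_e$ increases and the other elements of $B$ are constant. This is allowed only if $t$ does not decrease along the ray. The opponent then \emph{stops}, at a point $z'\neq z$ of the ray, an element $g$ that is not constant on it. The sign $\sigma_g$ is opposite to the direction in which $a_g$ was changing, and the other signs are kept. The point $z'$ and the basis $(B\setminus\{e\})\cup\{g\}$ must again form a position. The game ends when $z=y$, or when the opponent has no answer.

The \emph{length} $\gamma(N)$ is the least number with the following property. For all $p$, $K$ and $\tau$ there is one target $y$ for which the player can end the game from every position within $\gamma(N)$ moves, on the board and on the mirrored board, as far as these are playable.
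\end{definition}

The length does not change under linear isomorphisms or when the $a_e$ are multiplied by nonzero numbers. We will often use the following consequence of (P1) and (P2):
\begin{itemize}
\item[(S)] \emph{An element can be stopped only when it has reached or passed its target value in the direction of its motion. If it is not in $B_y$, it must have passed that value.}
\end{itemize}

\begin{example}
Let $N$ consist of $z_1$, $z_1-z_2$ and $t=z_2$ on $\R^2$. Take $K=\{-2\le z_1\le0\}$, $\tau=0$ and $y=(0,0)$. At $z=(-\frac12,-1)$, let $z_1$ and $z_1-z_2$ be stopped. If the player releases $z_1-z_2$, the point moves upwards, and $z_1-z_2$ passes its target value at $(-\frac12,-\frac12)$. The opponent may stop it at any later point with $t<0$, although $K$ has no inequality there. Such stops will model the vertices of a polyhedron that is attached to $N$ by a $2$-sum. \qed
\end{example}

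\begin{example}
Take node potentials $u$ on $K_5$, with $u_1=0$ and bounds on all differences, and circulations $x$ on a second copy of $K_5$, with bounds on all arcs. Couple them by the single equation $u_2-u_1=x_{12}$. The inequalities of the resulting polytope form a regular matroid with the minors $M(K_5)$ and $M^*(K_5)$. It is neither graphic nor cographic, so the results on networks do not apply. Our theorem covers any number of flow and potential systems that are coupled in this way along a tree. \qed
\end{example}

\section{Totally unimodular polytopes}

Let $P=\{z\in\R^d: a_e(z)\le b_e\ (e\in E)\}$ be a $d$-polytope with one row for each of its $f$ facets. For now the rows are arbitrary real functions. We assume that $f\ge3$ and that their matroid is connected. We also assume that $b$ is \emph{generic}, which means that no linearly dependent set of the equations $a_e(z)=b_e$ has a solution.

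We recall the decomposition into $2$-sums \cite[Sections 7.1 and 8.3]{Oxley}. Suppose that a family splits into two parts, each with at least two elements, whose spans meet in a line. Choose a function $a_q$ spanning this line, and add it to both parts as a new element $q$, a \emph{marker}. Repeating this as long as possible, we obtain families that we call \emph{pieces}. Each piece has at least three elements, is $3$-connected, and is isomorphic to a minor of the original matroid. The pieces are the nodes of a tree whose edges are the markers. The rows on the two sides of a marker $q$ span spaces that meet exactly in $\R a_q$. Every split adds two elements, so
\begin{equation}\label{eq:size}
\sum_{\text{pieces }N}(|N|-2)=f-2 .
\end{equation}

Root the tree at the piece containing some row $e_0$. In the root let $p=e_0$, and in every other piece let $p$ be the marker shared with the parent. Write $t=a_p$. For a piece $N$, consider the rows other than $e_0$ that lie in $N$ or in its descendants. Their span contains all elements of $N$, and their inequalities define a pointed, full-dimensional, simple polyhedron $Q_N$ in the dual of this span. For the root we have $P=Q_N\cap\{t\le b_{e_0}\}$.

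For a marker $q\ne p$ of $N$, let $Q_q$ be the polyhedron of the corresponding child. A point of $Q_N$ is then a tuple $z=(z_0,(z_q)_q)$. Here $z_0$ lies in the space of $N$ and satisfies the rows of $N$ other than $p$, and $z_q\in Q_q$ satisfies $a_q(z_q)=a_q(z_0)$. All slices $Q_N\cap\{t=\tau\}$ are bounded, since a recession direction of a slice would extend by zero to one of $P$.

We call $\tau\in t(Q_N)$ \emph{admissible} if it is an endpoint of this interval, or if it is not the value of $t$ at any vertex of $Q_N$. Let $\Gamma(N)$ be the sum of $\gamma$ over $N$ and its descendants. The next lemma is the core of the paper. Its point is that the walk in each child is paid for only once, however often $a_q$ changes direction.

\begin{lemma}\label{lem:sum}
For every piece $N$ and every admissible $\tau$, there is a vertex $y$ of $Q_N\cap\{t=\tau\}$ with the following property. Let the sign of $(t,\tau)$ be chosen in any way such that $\tau$ is not the minimum of $t$ on $Q_N$. Then every vertex of $Q^-=Q_N\cap\{t\le\tau\}$ is joined to $y$ by an edge walk in $Q^-$ of length at most $\Gamma(N)$ along which $t$ does not decrease.
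\end{lemma}

\begin{proof}
We use induction from the leaves of the tree. If $\tau$ is an endpoint, then $Q^-=Q_N$ and we discard the inequality $t\le\tau$. Otherwise $t$ is not spanned by the rows tight at a point of level $\tau$, because $t$ would then equal $\tau$ on a face and hence at a vertex. In both cases the inequalities tight at any point of $Q^-$ are linearly independent. Thus we traverse an edge of $Q^-$ whenever we start at a vertex, give up one tight inequality, and keep the others until a new one becomes tight.

\smallskip\noindent\emph{The target.}
The projection of $Q_N$ to the coordinate $z_0$ is the polyhedron $K$ given by the rows of $N$ other than $p$ and by the conditions $a_q(z_0)\in a_q(Q_q)$. Let $z_0\in K$ with $t(z_0)\le\tau$. The following elements are called \emph{critical} at $z_0$: the tight rows other than $p$; the markers $q\neq p$ for which $a_q(z_0)$ is the value of $a_q$ at a vertex of $Q_q$; and $p$, if $\tau$ is inner and $t(z_0)=\tau$.

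The critical elements are independent. To see this, lift $z_0$ to a point of $Q^-$, choosing a vertex $z_q$ for each critical marker $q\neq p$. Then $a_q$ is a nontrivial combination of the rows tight at $z_q$. A dependence among the critical elements would therefore give one among the tight inequalities of $Q^-$.

At a vertex $y_0$ of $K_\tau$, the elements of $B_{y_0}$ are critical and spanning. So they form a basis, and no other element is critical. Hence $(K,\tau)$ is a board. Choose its target $y_0$ as in the definition of $\gamma(N)$. Each level $\tau_q=a_q(y_0)$ is admissible for $Q_q$, and it is an endpoint of $a_q(Q_q)$ exactly if $q\in B_{y_0}$. Let $y_q$ be the vertex that the induction provides for $\tau_q$, and put $y=(y_0,(y_q)_q)$. This point does not depend on the sign of $t$ or on the starting vertex.

\smallskip\noindent\emph{The tracks.}
Let $x$ be a vertex of $Q^-$. Call an edge of $Q_q$ \emph{horizontal} if $a_q$ is constant on it. The point $x_q$ is a vertex of $Q_q$ or lies inside a non-horizontal edge, as otherwise we could move it in two opposite directions with $a_q$ fixed. Choose the sign of $(a_q,\tau_q)$ so that $a_q(x_q)\le\tau_q$ and $\tau_q$ is not the minimum of $a_q$ on $Q_q$.

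We define a route from $x_q$ to $y_q$. If $x_q$ is not a vertex of $Q_q\cap\{a_q\le\tau_q\}$, go up along its edge to the first such vertex. Then follow the walk given by the induction. The part of the route after it first reaches the level $\tau_q$ is its \emph{remainder}. The \emph{track} of $q$ is the sequence of non-horizontal edges of $Q_q$ along which the route runs before its remainder. If there are none, then $a_q(x_q)=\tau_q$, and the track is any single non-horizontal edge containing $x_q$.

A possibly empty horizontal path of the route leads from the upper end of each track edge to the lower end of the next. Only the last track edge reaches the level $\tau_q$. If the route has horizontal edges before its first track edge, we traverse them now with all other coordinates fixed. These steps are edges of $Q^-$.

\smallskip\noindent\emph{The simulation.}
From now on each $z_q$ lies on a current edge of its track. Between moves, $z$ is a vertex of $Q^-$, and $z_q$ is at the upper end of its current edge only if this is the last edge of the track. Let $B$ consist of the tight rows of $N$ other than $p$, of the markers $q$ for which $z_q$ is an end of its current edge, and of $p$ if $p$ is critical. Rows and $p$ get the sign $-1$. A marker $q\ne p$ gets the sign that points into its current edge.

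The set $B$ is independent, since its elements are critical. It is spanning, since a direction for $z_0$ that fixes $B$ lifts along the current edges to a direction that keeps all tight inequalities tight. For rows, (P1) holds because $y_0$ is feasible. For markers it holds because lower ends of track edges have level at most $\tau_q$, and the upper end of the last one has level at least $\tau_q$. A stopped element that is on target is critical at $y_0$ and so lies in $B_{y_0}$. Conversely, an element of $B_{y_0}$ that is on target is stopped. For a marker $q$ this holds because an extreme level can meet a non-horizontal edge only in an end. So (P2) holds, (P3) is clear, and we have a position.

Suppose that the player releases $e$. We move $z_0$ along the ray, and every $z_q$ follows along its current edge. This gives up exactly one tight inequality, so we travel along an edge of $Q^-$. The edge is bounded, because $t$ does not decrease, $t\le\tau$, and the slices are bounded. At its other end exactly one new inequality is tight, and there are two cases.
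\begin{itemize}
\item[(a)] Some $z_q$ has reached the upper end of a track edge that is not the last one. We move $z_q$ along the horizontal path to the next track edge, with all other coordinates fixed. Then we let $z_0$ continue along the same ray. Each of these steps again gives up one tight inequality. The player is not told about them.
\item[(b)] Otherwise a row of $N$ or the inequality $t\le\tau$ has become tight, or some $z_q$ has reached an end of its current edge that is not covered by (a). We report the corresponding element as the answer of the opponent. By the previous paragraph this answer is legal.
\end{itemize}

After at most $\gamma(N)$ moves we have $z_0=y_0$. Every $z_q$ is now on its last track edge at the level $\tau_q$, which is where its remainder begins. We traverse the remainders one after the other with $z_0$ fixed. Each step gives up one tight inequality, and we end at $y$.

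\smallskip\noindent\emph{The length.}
We charge to each move the first edge that it traverses. Every other step is a horizontal edge of some route, an edge of a remainder, or the first step on a new track edge in case (a). A current edge is never replaced by an earlier one. Hence these steps correspond to distinct edges of the walks given by the induction. The total length is at most $\Gamma(N)$. \qed
\end{proof}

It remains to play the game on the pieces. A real representation of a regular matroid is unique up to linear isomorphisms and nonzero scalings of the vectors \cite{BL}. So we may use the standard representations of graphic and cographic matroids.

\begin{lemma}\label{lem:graphic}
If a piece $N$ is graphic, then $\gamma(N)\le|N|-1$.
\end{lemma}

\begin{proof}
We may assume that $N$ is the edge set of a connected graph on a node set $V$, that $X$ is $\R^V$ modulo the constant vectors, and that each $a_e$ is the difference of the coordinates at the two ends of $e$. Write $t=z_s-z_r$ and normalize $z_r=0$. The polyhedra $K$ and $K_\tau$ are closed under coordinatewise maxima. So the polytope $K_\tau$ has a greatest point $y$, which is a vertex, and we take it as the target. On the mirrored board $r$ and $s$ change roles. This gives the same target, since $z_s-z_r$ is constant on $K_\tau$. Every $z\in K$ with $t(z)\le\tau$ satisfies $z\le y$, because the coordinatewise maximum of $z$ and $y$ lies in $K_\tau$.

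The stopped edges form a spanning tree. Let $R$ be the node set of its largest subtree that contains $r$ and on which $z$ agrees with $y$. If $R\neq V$, choose a stopped edge $e=uw$ with $u\in R$ and $w\notin R$. Then $z_u=y_u$ and $z_w<y_w$, so $e\neq p$ by (P3). By (P1), releasing $e$ raises all nodes on the side of $w$ by a common amount and leaves the other nodes, including $R$, fixed. In particular $t$ does not decrease, and $R$ never shrinks.

From then on $z_u$ is constant, while $z_w$ does not decrease and never exceeds $y_w$. By (S), the edge $e$ can be stopped again only when $z_w=y_w$, and then $w$ joins $R$. Hence each edge other than $p$ is released at most once. \qed
\end{proof}

\begin{lemma}\label{lem:cographic}
If a piece $N$ is cographic, then $\gamma(N)\le2|N|-1$.
\end{lemma}

\begin{proof}
We may assume that $X$ is the space of circulations on a connected loopless digraph with arc set $N$, and that $a_e(z)=z_e$. Mirroring the board reverses the arc $p$. The arcs that are not stopped form a spanning tree $T$, and releasing $e$ pushes flow around the cycle in $T\cup\{e\}$. Let $y$ be any vertex of $K_\tau$. Root the spanning tree $T^*=N\setminus B_y$ at the tail $r$ of $p$. For $v\neq r$, let $e_v$ be the arc of $T^*$ between $v$ and its parent.

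An arc \emph{wants to leave} its end $v$, and \emph{wants to enter} its other end, if its net flow out of $v$ is smaller in $z$ than in $y$. Since $y-z$ is a circulation, some arc wants to enter $v$ if and only if some arc wants to leave $v$.

We will release only arcs that are not on target. An arc of $B_y$ cannot pass its target value, and by (P2) it stays there once it has arrived. So an arc of $B_y$ that does not want to leave $v$ never will. Also by (P2), a stopped arc of $T^*$ is not on target.

\smallskip\noindent\emph{The token.}
We keep a token on a node, and arrows on some arcs. To \emph{use} an arc $e$ at the node $v$ of the token, we draw on $e$ an arrow pointing away from $v$, replacing any older one. If $e\in T$, the token just crosses $e$. If $e$ is stopped, we release it. We do this only when $e$ wants to leave $v$, so by (P1) the flow is pushed along the arrow. When the opponent stops $g$, we erase any arrow on $g$ and put the token on the node at which the pushed flow entered $g$.

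We claim that all arrows lie on $T$ and point towards the token. Crossing an arc preserves this. For a release, direct all of $T$ towards $v$ and direct $e$ away from $v$. Now each node has exactly one outgoing arc, and the flow is pushed around the resulting directed cycle. After $g$ is deleted, all remaining arcs point towards the node that lost its outgoing arc, and this is where we put the token. This proves the claim. It also shows that the flow on an arc with an arrow changes only in the direction of the arrow.

\smallskip\noindent\emph{The strategy.}
The token starts on $r$, with no arrows and no closed nodes. When it is on $v$, we apply (a) or (b) if possible, and (c) otherwise.
\begin{itemize}
\item[(a)] Use an arc of $B_y$ that wants to leave $v$.
\item[(b)] Use an arc $e_c$, where $c$ is a child of $v$ that is not closed, and where $e_c$ lies in $T$ or wants to leave $v$.
\item[(c)] Declare $v$ \emph{closed}. If $v=r$, finish. Otherwise use $e_v$.
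\end{itemize}
If $p$ is not stopped at the start, we begin by using $p$. This is an instance of (a) if $\tau$ is inner, and of (b) if $\tau$ is extreme. We need two facts.

\smallskip
(i) \emph{Once $v$ is closed, no arc other than $e_v$ ever wants to leave $v$. Hence $e_v$ never wants to enter $v$.}

We use induction from the leaves of $T^*$. For arcs of $B_y$, the statement holds because (a) did not apply. Let $c$ be a child of $v$. If $c$ is not yet closed when $v$ is closed, then $e_c$ is stopped and wants to enter $v$, because (b) did not apply. No rule touches $e_c$ until $c$ is closed. Once $c$ is closed, $e_c$ never wants to enter $c$, by induction. This proves (i). In particular, if $e_v$ is stopped in (c), then it wants to leave $v$, as required for a release.

\smallskip
(ii) \emph{If $v$ is closed, and $v=r$ or $e_v$ is on target, then all arcs that meet the subtree of $T^*$ below $v$ are on target.}

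Indeed, no arc wants to leave $v$, so all arcs at $v$ are on target. For a child $c$, the arc $e_c$ is therefore not stopped. By the proof of (i), $c$ is closed, and we continue downwards. This proves (ii), and shows that $z=y$ when the strategy finishes.

\smallskip\noindent\emph{The number of moves.}
An arc used in (a) keeps its arrow until it is stopped, which by (S) happens only on target. Meanwhile the token cannot be at the start of the arrow. So the arc is used only once.

An arc $e_c$ used in (b) keeps its arrow until $c$ is closed or $e_c$ is stopped. In the latter case it wants to leave $c$ by (S), and it stays stopped until $c$ is closed. So (b) is applied to it only once.

An arc $e_v$ used in (c) is never stopped again, by (i) and (S). It keeps its arrow, so the token never returns to $v$. Altogether there are at most $|B_y|+2|T^*|\le2|N|-1$ uses, and so at most this many moves.

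\smallskip\noindent\emph{Monotonicity.}
If $\tau$ is inner, then $p$ carries a forward arrow until it is stopped on target, and it is never released. If $\tau$ is extreme, then $p=e_c$ for a child $c$ of $r$. By (P2) and (P3), $p$ is never stopped, so it carries a forward arrow until $c$ is closed. At that moment $t\ge\tau$ by (i), and hence $t=\tau$. By (ii), all arcs other than $p$ that join the subtree below $c$ to the other nodes are on target. They belong to $B_y$ and stay stopped, so no later cycle contains $p$. In both cases $t$ does not decrease along any ray. \qed
\end{proof}

For $R_{10}$ a cruder argument suffices. It applies to every piece.

\begin{lemma}\label{lem:general}
The length $\gamma(N)$ is at most the number of hyperplanes spanned by elements of $N$.
\end{lemma}

\begin{proof}
Let $y$ be any vertex of $K_\tau$. To a position we assign the simplicial cone $D$ generated by the functions $-\sigma_ea_e$ for $e\in B$. By (P1), $c(z)\ge c(y)$ for all $c\in D$.

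We move a function $c$ along a path and keep it in the current cone. Suppose that $c$ is about to leave $D$ through the relative interior of the facet opposite to $e$. Then we release $e$. If $w$ is the direction of the ray, the old cone lies in the half-space $\{c:c(w)\le0\}$. Whatever element $g$ is stopped, we have $-\sigma_ga_g(w)>0$. So the new cone shares this facet and lies on its other side, and $c$ continues inside the new cone.

The path consists of two segments,
\[
c_0\ \longrightarrow\ c_0+\Lambda t\ \longrightarrow\ c_1+\Lambda t .
\]
Here $c_0$ is a generic interior point of the initial cone. The function $c_1$ will be taken from a bounded open subset $U$ of the normal cone of $K\cap\{t\le\tau\}$ at $y$. Let $C$ be the convex hull of $c_0$ and $U$. Choose $\Lambda$ so large that $c_0+\Lambda t$ lies on no hyperplane spanned by $N$, and that every cone generated by some of the $\pm a_e$ that meets $C+\Lambda t$ contains $t$. This is possible since there are finitely many such cones, and they are closed. Finally choose $c_1\in U$ generically. Then the path crosses the hyperplanes one at a time.

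On the first segment, $c(w)$ increases at each crossing. So $t(w)>0$, and the crossed hyperplane does not contain $t$. On the second segment, each crossed facet contains $t$, so $t(w)=0$. Thus all moves are allowed, and each hyperplane accounts for at most one move. At the end we have $(c_1+\Lambda t)(z)\ge(c_1+\Lambda t)(y)$. Since $y$ is the unique maximizer of this function on $K\cap\{t\le\tau\}$, it follows that $z=y$. \qed
\end{proof}

We now use Seymour's result that a $3$-connected regular matroid without an $R_{12}$ minor is graphic, cographic or isomorphic to $R_{10}$; see \cite{Seymour} and \cite[Chapter 13]{Oxley}. The matroid $R_{10}$ has ten elements and $30$ hyperplanes, the complements of its $15$ cocircuits of size four and its $15$ cocircuits of size six.

\begin{theorem}\label{thm}
Let $P=\{z:Az\le b\}$ be a polytope of dimension $d$ with $f$ facets. If $A$ is totally unimodular and the matroid of its rows has no $R_{12}$ minor, then
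\[
\diam(P)\le15\,(f-d).
\]
\end{theorem}

\begin{proof}
We use only that the row matroid is regular and has no $R_{12}$ minor. This property passes to minors. It is therefore preserved when we restrict the rows to the affine hull of a face and delete redundant rows. So we may assume that $P$ is full-dimensional with one row per facet. We may also assume that $b$ is generic. Indeed, a small perturbation of $b$ keeps all facets and refines the normal fan, so it does not decrease the diameter.

We first show that $\diam(P)\le\frac{15}{2}f$. If the row matroid is disconnected, then $P$ is a product, and both sides are additive. If it is connected and $f\le2$, then $P$ is a point or a segment. Otherwise we decompose it into pieces. Every piece satisfies
\begin{equation}\label{eq:gamma}
\gamma(N)\le\tfrac{15}{4}\,(|N|-2).
\end{equation}
For graphic pieces, which include all pieces with three elements, this follows from Lemma \ref{lem:graphic}. For cographic pieces with at least four elements it follows from Lemma \ref{lem:cographic}, and for $R_{10}$ from Lemma \ref{lem:general}. The level $b_{e_0}$ is admissible and inner for the root, because $e_0$ defines a facet and $b$ is generic. By Lemma \ref{lem:sum}, \eqref{eq:size} and \eqref{eq:gamma}, all vertices of $P$ are within distance $\frac{15}{4}(f-2)$ of one vertex. This proves the first bound.

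Now take two vertices of the simple polytope $P$, and let $F$ be the smallest face containing both. Suppose that $F$ has dimension $d'$ and $f'$ facets. Then $f'-d'\le f-d$. No facet of $F$ contains both vertices, so $f'\ge2d'$. Hence $f'\le2(f'-d')\le2(f-d)$. By the first bound, applied to $F$, the two vertices have distance at most $15(f-d)$. \qed
\end{proof}

Total unimodularity enters only through \eqref{eq:gamma}. Let $A$ be any real matrix such that every $3$-connected minor of its row matroid is graphic, is cographic, or has at most $k$ elements, where $k\ge2$. By Lemma \ref{lem:general}, \eqref{eq:gamma} holds with $2^k$ in place of $\frac{15}{4}$, and the same proof gives $\diam(P)\le2^{k+2}(f-d)$. In the same way, Conjecture \ref{conj} would follow from a linear bound on $\gamma(N)$ for the $3$-connected regular matroids that do have an $R_{12}$ minor. We do not know whether such a bound holds.

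\end{document}
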